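\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large \bf Cross Sections of $\bar pp$ Processes with Exact Energy Sharing
and Exact AGK Cancellation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{0.92\textwidth}
The eikonal inelastic $\bar pp$ cross section is decomposed into processes with
any number of cut reggeons, whose radii and longitudinal structures may all
differ. The decomposition is required to be positive, to conserve light-cone
momentum in every event, and to keep the AGK theorem for the inclusive reggeon
spectra at all momenta. For symmetric spectra built from non-increasing vertices
we prove that it exists if and only if the momentum sum rule holds on average,
and we construct it explicitly. For arbitrary spectra, with mass thresholds and
valence restrictions allowed, we prove that a unique factorized decomposition
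exists in the whole interior of the region where any decomposition exists. The
expression of Uzhinsky and Galoyan follows as a special case. In this region the
negative probabilities of Gribov--Regge theory with energy sharing are removed
without loss of the AGK theorem.
\end{minipage}
\end{center}

\section{Introduction}

An inelastic $\bar pp$ collision can leave one, two or more strings, depending
on which valence quarks and string junctions annihilate and on how many colour
exchanges occur. Event generators for antiproton experiments \cite{PANDA,GRU}
need the cross section of each possibility and the momenta of the strings.

In Regge phenomenology these processes are cuts of the elastic amplitude. Let
$F_i(b)$ be the amplitude for the exchange of one reggeon of kind $i$: the
pomeron, an ordinary meson, a meson with hidden baryon number, and so on. Put
\begin{equation}
\Omega_i(b)=2\,{\rm Im}F_i(b)\ge0,\qquad \Omega=\sum_i\Omega_i,\qquad
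w=1-e^{-\Omega}.
\label{w}
\end{equation}
The eikonal model gives $\sigma^{in}=\int d^2b\,w$. The
Abramovsky--Gribov--Kancheli (AGK) rules \cite{AGK} assign independent Poisson
distributions to the numbers of cut reggeons. All rescatterings then cancel in
the inclusive spectrum, which equals the one-reggeon term. This is the AGK
theorem. The Poisson weights remain in use \cite{LR}, although they ignore energy
conservation \cite{BKKMR}.

Uzhinsky and Galoyan \cite{UG} posed the problem of combining several reggeons
with a finite energy while leaving the eikonal cross sections intact. For
reggeons with equal radii and equal longitudinal structure they proposed
\begin{equation}
\sigma_i=\frac{\Omega_i(0)}{\Omega(0)}\,\sigma^{in}
\label{old}
\end{equation}
(their Eq.~(13)). Separately, they gave two recipes that limit the number of cut
pomerons to $N=[\sqrt s/M]$, with $M\simeq1$ GeV. Both recipes break the AGK
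theorem. Instead of $\Omega$, the mean number of cut pomerons is $(N+1)\Omega/2$
at small $\Omega$ in the first, and $N(1-e^{-\Omega/N})$ in the second once its
binomial coefficients are restored. The later implementation in Geant4 uses
parametrized partial cross sections \cite{GRU}.

Energy sharing between exchanges was considered in Refs.~\cite{Braun}. It is
developed furthest in parton-based Gribov--Regge theory \cite{PBGRT} and in EPOS4
\cite{W1,W2}. That theory conserves momentum and formally obeys the AGK theorem,
but some of its probabilities are negative at small $b$. EPOS4 removes this
``sign problem'' by a regularization that Ref.~\cite{W1} describes as ad hoc and
not unique. The regularization spoils the AGK theorem, by a factor of about two
at high $p_t$ in $pp$ collisions at 5.02 TeV \cite{W2}. A parametrized
deformation function and saturation scales then restore the theorem at large
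$p_t$.

Thus none of these schemes has positivity, energy conservation and the exact AGK
theorem together. We determine when the three are compatible in a collision of
two hadrons, and we give the resulting cross sections.

\section{General expressions}

Fix $s$ and $b$. A cut reggeon is described by $z=(i,x,y)$, where $x,y\in(0,1]$
are the light-cone momentum fractions it takes from the antiproton and the proton.
As in Ref.~\cite{W1}, its squared mass is $xys$. The one-reggeon graph supplies
densities $\rho(z)=\rho_i(x,y)\ge0$ with any dependence on $s$ and $b$. We write
\begin{equation}
\Omega_i=\int dx\,dy\,\rho_i,\qquad
X_i=\int dx\,dy\,\frac{x+y}{2}\,\rho_i=m_i\Omega_i,\qquad
X=\sum_iX_i=\bar m\,\Omega .
\end{equation}
The symbol $\int dz$ includes the sum over the finitely many kinds.

An inelastic event is an unordered list $\{z_1,\dots,z_n\}$ with $n\ge1$. A
\emph{scheme} is a non-negative measure $P$ on events with three properties:
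\begin{itemize}
\item[(E)] Energy conservation: $\sum x_j\le1$ and $\sum y_j\le1$ in every event.
The rest of the momentum goes to the remnants.
\item[(U)] Unitarity: the total weight of $P$ is $w$.
\item[(A)] The AGK theorem: $\int dP\sum_jh(z_j)=\int dz\,\rho(z)h(z)$ for all
$h\ge0$.
\end{itemize}
By (U) the eikonal values of $\sigma^{tot}$, $\sigma^{el}$ and $\sigma^{in}$ are
kept, so existing fits remain valid. The two statements below hold for any number
$w>0$, and therefore for other unitarizations too.

Averaging the inequalities $\sum(x_j+y_j)/2\le1\le n$ over $P$ gives the
necessary condition
\begin{equation}
X\le w\le\Omega .
\label{cond}
\end{equation}
The second inequality is automatic in the eikonal model. The first is the momentum
sum rule on average. Property (E) demands far more, since it must hold in each
event and on both sides at once. Nevertheless (\ref{cond}) is sufficient for a
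wide class of densities.

Call $\rho_i$ \emph{regular} if it is symmetric in $x,y$ and is a sum of products
$f(x)g(y)$ of non-negative non-increasing functions. In $\bar pp$ scattering the
symmetry expresses $C$ invariance. Examples are the forms used in
Refs.~\cite{PBGRT,W1},
\begin{equation}
\rho_i=\sum_k g_k(s,b)\,(xy)^{\beta_k}[(1-x)(1-y)]^{\alpha},
\label{beta}
\end{equation}
whenever $g_k\ge0$, $-1<\beta_k\le0$ and $\alpha\ge0$.

\medskip\noindent
{\bf Statement 1.} \emph{Let all $\rho_i$ be regular. A scheme exists if and only
if (\ref{cond}) holds. Moreover, a scheme in which each event contains reggeons of
one kind only, the kind $i$ having weight $w_i$, exists if and only if}
\begin{equation}
X_i\le w_i\le\Omega_i,\qquad\sum_iw_i=w .
\label{range}
\end{equation}

The second part describes all decompositions into mutually exclusive reggeon
channels, the type of decomposition sought in Ref.~\cite{UG}. Whenever
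(\ref{cond}) holds, one admissible choice is
$w_i=X_i+(\Omega_i-X_i)(w-X)/(\Omega-X)$. If (\ref{cond}) holds at all $b$, this
gives
\begin{equation}
\sigma_i=\int d^2b\;\frac{\Omega_i}{\Omega}
\left[1-e^{-\Omega}+\frac{m_i-\bar m}{1-\bar m}
\left(\Omega-1+e^{-\Omega}\right)\right].
\label{new}
\end{equation}
The radii and the mean momentum fractions $m_i$ may all differ here. When they
coincide, Eq.~(\ref{new}) reduces to Eq.~(\ref{old}).

The scheme behind Eq.~(\ref{new}) is not unique, and its momenta are strongly
correlated. A distinguished scheme is obtained by keeping the structure of
parallel exchanges, with one factor for each cut reggeon.

For this scheme regularity is not needed. We also allow restrictions on the
numbers of reggeons, such as $n\le N$ or at most one junction annihilation per
event. We assume only that a single reggeon is always allowed and that removing a
reggeon never makes an allowed event forbidden. Let $\Theta=1$ for events obeying
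(E) and these restrictions, and $\Theta=0$ otherwise. Let $\kappa$ be the infimum
of the values of $w$ for which a scheme supported on $\Theta=1$ exists. By
definition there is no such scheme for $w<\kappa$. For regular densities without
extra restrictions, Statement 1 says that $\kappa=X$.

Consider the factorized distribution
\begin{equation}
dP=\frac{\lambda}{n!}\,\Theta(z_1,\dots,z_n)\prod_{j=1}^nD(z_j)\rho(z_j)\,dz_j .
\label{fact}
\end{equation}
It satisfies (A) and (U) exactly when
\begin{gather}
\lambda D(z)Z(z)=1,\qquad
Z(z)=1+\sum_{n\ge1}\frac1{n!}\int\Theta(z,z_1,\dots,z_n)
\prod_{j=1}^nD(z_j)\rho(z_j)\,dz_j ,
\label{eqD}\\
\lambda\sum_{n\ge1}\frac1{n!}\int\Theta(z_1,\dots,z_n)
\prod_{j=1}^nD(z_j)\rho(z_j)\,dz_j=w .
\label{eqL}
\end{gather}
Relations between functions of $z$ are meant almost everywhere on the set
$\rho>0$.

\medskip\noindent
{\bf Statement 2.} \emph{Let the $\rho_i$ be any non-negative integrable
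functions, and let $\kappa<w<\Omega$. Then Eqs.~(\ref{eqD}) and (\ref{eqL}) have
exactly one positive solution $(\lambda,D)$. It obeys
$1/(\lambda+w)\le D\le1/\lambda$. Among all schemes supported on $\Theta=1$, the
scheme (\ref{fact}) has the least relative entropy with respect to the Poisson
distribution of the asymptotic AGK rules.}

\medskip
In particular, for regular densities without extra restrictions the factorized
eikonal scheme exists whenever
\begin{equation}
\bar m\,\Omega<1-e^{-\Omega},
\label{sharp}
\end{equation}
and no scheme of any form exists when the inequality is reversed. If $\Theta$ is
replaced by unity, the equations are solved by $\lambda=e^{-\Omega}$, $D=1$, which
is the Poisson distribution.

The idea of compensating energy sharing by a factor in the cut pomeron is due to
Werner \cite{W1}, who parametrizes that factor. Here it is fixed by
Eq.~(\ref{eqD}), the compensation is exact at all $x,y$, and the range of
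solvability is known.

\section{Construction procedure}

Three things have to be done:
\begin{enumerate}
\item arrange the reggeons of a regular density into events that use all the
available momentum;
\item replace a singular scheme by one with a bounded density;
\item pass from such a scheme to the factorized one.
\end{enumerate}

The first task is a problem of perfect packing. In one dimension, decreasing
densities are known to pack perfectly by reflecting points in intervals
\cite{pack}, and we borrow this device. The complete mixability of monotone
densities \cite{WW} covers a product $f(x)f(y)$ whose inverse mean fraction is an
integer. In several dimensions, the uniform distribution on the unit cube was
treated in Ref.~\cite{KLM}, and the packing constant was characterized for a large
class of distributions in Ref.~\cite{RT}. We know of no earlier version of the
two-dimensional construction below.

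The third task is an inverse problem of statistical mechanics. We use the
variational method of Refs.~\cite{CCL} (see also \cite{Cs,DLN}). The proof is
given in full because we prescribe the probability of the empty event as well as
the density, and because we need the whole interval $\kappa<w<\Omega$.

\subsection*{Proof of Statement 1}

Call a measure in the $(x,y)$ plane \emph{$c$-exact} if it is the inclusive
distribution of a non-negative measure on events with $\sum x_j=\sum y_j=c$.
Positive combinations of $c$-exact measures are $c$-exact.

For a rectangle $Q$, let $Q^T$ be its mirror image under $x\leftrightarrow y$. Let
$[Q]$ be the sum of the area measures on $Q$ and on $Q^T$, and let
$\langle Q\rangle=[Q]/{\rm area}(Q)$. We claim that $\langle R\rangle$ is 1-exact
for every
\[
R=[0,a]\times[0,a'],\qquad 0<a'\le a\le1 .
\]

First take any $c$ with $a\le c<a+a'$, and put
\[
\epsilon=c-a,\qquad\epsilon'=c-a',\qquad\delta=a+a'-c .
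\]
Then $0\le\epsilon\le\epsilon'$, $\delta>0$, $a=\epsilon'+\delta$ and
$a'=\epsilon+\delta$. Cut $R$ into four rectangles:
\begin{align*}
Q_1&=[\epsilon',a]\times[\epsilon,a'], & Q_2&=[0,a]\times[0,\epsilon],\\
Q_3&=[0,\epsilon'-\epsilon]\times[\epsilon,a'], &
Q_4&=[\epsilon'-\epsilon,\epsilon']\times[\epsilon,a'] .
\end{align*}

If $(x,y)$ is uniform in $Q_1$, then $(c-x,c-y)$ is uniform in $Q_1^T$. These
pairs show that $[Q_1]$ is $c$-exact.

A uniform point of $Q_2$ and its reflection in the centre of $Q_2$ add up to
$(a,\epsilon)$. For $Q_3$ the corresponding sum is
$(\epsilon'-\epsilon,\,\epsilon+a')$. In both cases the two components total $c$.
Joining the pair to its mirror image gives four points with sum $(c,c)$. So
$[Q_2]$ and $[Q_3]$ are $c$-exact. If $\epsilon=0$, then $Q_4$ has zero area and
$[R]$ is already $c$-exact.

If $\epsilon>0$, let $u,v$ be independent and uniform on $[0,1]$, and form the
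three points
\begin{equation}
(\epsilon'-\epsilon+\epsilon u,\ \epsilon+\delta v),\qquad
(\epsilon+\delta u,\ \epsilon'v),\qquad
(a'-a'u,\ a-av).
\label{triple}
\end{equation}
Their sum is $(\epsilon'+a',\,\epsilon+a)=(c,c)$. They are uniform in $Q_4$, $S^T$
and $R^T$ respectively, where $S=Q_3\cup Q_4$. Adding the mirror events, we see
that $\langle Q_4\rangle+\langle S\rangle+\langle R\rangle$ is $c$-exact.

The areas of $Q_4$ and $S$ are $\epsilon\delta$ and $\epsilon'\delta$. With
$\tau=\delta\epsilon\epsilon'/(\epsilon+\epsilon')$ we therefore have
\[
\tau\langle Q_4\rangle+\tau\langle S\rangle
=[Q_4]+\frac{\epsilon}{\epsilon+\epsilon'}[Q_3],
\]
and hence
\begin{equation}
(aa'+\tau)\langle R\rangle=[Q_1]+[Q_2]+\frac{\epsilon'}{\epsilon+\epsilon'}[Q_3]
+\tau\bigl(\langle Q_4\rangle+\langle S\rangle+\langle R\rangle\bigr).
\label{id}
\end{equation}
Each of the four terms on the right is $c$-exact, so $\langle R\rangle$ is
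$c$-exact. Taking $c=1$ proves the claim when $a+a'>1$.

Now let $A=a+a'\le1$, and let $k$ be the integer part of $1/A$. Then
$A\le1/k<2A$. By what was just proved, the uniform measure on the square $[0,A]^2$
is $(1/k)$-exact. Joining $k$ independent events shows that it is 1-exact. In each
joined event replace every point $(x,y)$ by the two points
\[
(ax/A,\ a'y/A),\qquad(a'x/A,\ ay/A).
\]
The sums do not change, and the new points are distributed uniformly in $R$ and
$R^T$. This completes the proof of the claim.

A non-negative non-increasing function on $(0,1]$ is a positive superposition of
the steps $\theta(a-x)$ with $0<a\le1$. So a regular $\rho_i$ is a positive
superposition of the measures $\langle R\rangle$. The construction above depends
measurably on $a,a'$. Integrating it gives a measure $P_i^{\rm full}$ on events
with $\sum x_j=\sum y_j=1$ whose inclusive density is $\rho_i$. Taking
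$h=(x+y)/2$ in (A) shows that its weight is $X_i$.

Let $P_i^{\rm one}$ consist of one-reggeon events with density $\rho_i$. Its
weight is $\Omega_i>X_i$. For any $w_i$ obeying (\ref{range}),
\begin{equation}
P=\sum_i\frac{(\Omega_i-w_i)P_i^{\rm full}+(w_i-X_i)P_i^{\rm one}}{\Omega_i-X_i}
\end{equation}
is a scheme in which kind $i$ has weight $w_i$. Conversely, (\ref{range}) is
necessary, by (\ref{cond}) applied to each kind. Numbers obeying (\ref{range})
exist precisely when (\ref{cond}) holds. Statement 1 is proved.

Some condition on the shape is unavoidable. If $\rho$ is supported in
$[0.35,0.45]^2$, exactly two reggeons fit into an event, and $\kappa=\Omega/2>X$.

\subsection*{Proof of Statement 2}

Let $\mu$ be the measure (\ref{fact}) with $\lambda=D=1$. It is finite, with
weight at most $e^\Omega-1$.

\emph{A scheme with bounded density.} Since $\kappa<w$, there is a scheme of
weight less than $w$. Multiply each $x_j$ and $y_j$ by an independent factor
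uniform on $[1-\eta,1]$. Allowed events remain allowed. For each $n$ the new
distribution is absolutely continuous in the momenta. Its inclusive density
$\rho_\eta$ tends to $\rho$ in $L^1$ as $\eta\to0$, because dilations are
continuous in $L^1$.

Keep each reggeon independently with probability $\min(1,\rho/\rho_\eta)$, discard
empty events, and add one-reggeon events with density $\max(\rho-\rho_\eta,0)$.
The inclusive density is $\rho$ again. The weight has grown by at most
$\|\rho-\rho_\eta\|_1$, so it is below $w$ for small $\eta$. No reggeon lies where
$\rho=0$, so this scheme has a density $p$ with respect to $\mu$.

Replace $p$ by $\min(p,L)$ and restore the missing inclusive density by
one-reggeon events. These have $\mu$-density at most 1. Their weight tends to zero
as $L\to\infty$, by monotone convergence. For large $L$ we obtain a scheme with
bounded $\mu$-density and weight $w'<w$.

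\emph{Solution at fixed $\lambda$.} Write $\lambda=e^\ell$ and $D=e^\phi$. For
bounded $\phi$ define
\[
J(\phi,\ell)=\int dz\,\rho\,\phi-\int d\mu\,\exp\Bigl(\ell+\sum_j\phi(z_j)\Bigr).
\]
This functional is jointly concave. Its gradient with respect to $\phi$ in
$L^2(\rho\,dz)$ is $G=1-\lambda DZ$. Consider the set
\[
-\ell-\Omega/\lambda\le\phi\le-\ell .
\]
It is convex, closed and bounded in $L^2(\rho\,dz)$, hence weakly compact. On it
$J$ is continuous by dominated convergence. Being concave, $J$ is weakly upper
semicontinuous there and attains a maximum.

On this set $1\le Z\le e^{\Omega/\lambda}$. At the maximum, $G>0$ is possible only
where $\phi$ is at its upper limit, but there $G=1-Z\le0$. Likewise $G<0$ is
possible only at the lower limit, but there $G=1-e^{-\Omega/\lambda}Z\ge0$. So
$G=0$, and Eq.~(\ref{eqD}) holds. By concavity this $\phi$ maximizes $J$ over all
bounded functions. The maximum $V(\ell)$ is finite and concave on the real line,
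and so it is continuous.

\emph{Choice of $\lambda$.} Take any scheme with bounded density $p$ and weight
$w'$. Use the inequality $e^t\ge pt-p\ln p+p$ with $t=\ell+\sum\phi(z_j)$, and
integrate over $\mu$. By (A) the terms with $\phi$ cancel in $J$, and
\[
\ell w+V(\ell)\le\ell\,(w-w')+\int d\mu\,(p\ln p-p).
\]
The scheme constructed above has $w'<w$, so the left side tends to $-\infty$ as
$\ell\to-\infty$. The one-reggeon scheme has $w'=\Omega>w$, so the same is true as
$\ell\to+\infty$. Hence $\ell w+J(\phi,\ell)$ has a joint maximum. Its derivative
in $\ell$ vanishes there, which is Eq.~(\ref{eqL}).

\emph{Bounds, uniqueness and entropy.} Removing a reggeon keeps an event allowed.
So every positive solution has $1\le Z\le1+w/\lambda$, which gives the stated
bounds on $D$. Let $p$ and $p'$ be the $\mu$-densities of two solutions with the
same $\rho$ and with weights $w$ and $w'$. By (A),
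\begin{equation}
(\ell-\ell')(w-w')=\int d\mu\,(p-p')(\ln p-\ln p')\ge0 .
\label{mono}
\end{equation}
If $w=w'$, then $p=p'$. Events with $n=1$ give $\lambda D=\lambda'D'$. Events with
$n\ge2$ have positive weight because $w<\Omega$, and they then give
$\lambda=\lambda'$.

Finally, let $\tilde p$ be the density of any scheme of weight $w$. By (U) and
(A), $\int d\mu\,\tilde p\ln p=\int d\mu\,p\ln p$. Therefore
\[
\int d\mu\,\tilde p\ln\tilde p-\int d\mu\,p\ln p
=\int d\mu\,\tilde p\ln(\tilde p/p)\ge0 .
\]
On allowed events the Poisson distribution is $e^{-\Omega}\mu$, and a scheme
without a density has infinite relative entropy. Statement 2 is proved.

The proof also shows how to solve the equations. At fixed $\lambda$ one maximizes
a concave functional. By (\ref{mono}) the resulting weight is monotone in
$\lambda$, so $\lambda$ can be found by bisection.

\section{Cross sections of the $\bar pp$ processes}

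\paragraph{Exclusive cross sections.}
In the factorized scheme the cross section for cutting $n_i$ reggeons of each kind
is
\begin{equation}
\sigma_{\{n_i\}}=\int d^2b\,\frac{\lambda}{\prod_in_i!}\int\Theta\,
\prod_i\prod_{j=1}^{n_i}(D\rho)(i,x_{ij},y_{ij})\,dx_{ij}\,dy_{ij}.
\label{excl}
\end{equation}
These cross sections add up to $\sigma^{in}$. In the classification of
Ref.~\cite{UG}, a single cut ordinary meson gives one string, while a single cut
pomeron or hidden-baryon meson gives two.

Suppose $\Theta$ does not depend on the kinds. Then neither $Z$ nor $D$ does. At
given momenta the kinds are therefore independent, with probabilities
$\rho_i/\sum_k\rho_k$. Label each event by the kind of its heaviest reggeon. For a
common longitudinal structure, $\rho_i=\Omega_i(b)f(x,y)$, this gives
$\sigma_i=\int d^2b\,w\,\Omega_i/\Omega$. With equal radii we recover
Eq.~(\ref{old}) under the two assumptions with which it was proposed.

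\paragraph{Peripheral collisions.}
Let $\Omega\to0$ at fixed $\rho/\Omega$. Let $q_{ik}$ be the probability that two
independent reggeons of kinds $i$ and $k$ form an allowed event, and assume that
$q=\sum q_{ik}\Omega_i\Omega_k/\Omega^2>0$. Denote the weight of $n$-reggeon events
by $P_n$, and take $\psi=\lambda D$ and $\lambda$ as unknowns. The equations become
\[
\psi Z=1,\qquad\Omega^{-2}\sum_{n\ge2}(n-1)P_n=\Omega^{-2}(\Omega-w).
\]
At $\Omega=0$ they give $\psi=1$ and $q/2\lambda=1/2$. Their Jacobian there is
triangular and invertible. The implicit function theorem in
$L^\infty\times\mathbb R$, together with uniqueness, gives $\psi=1+O(\Omega)$ and
$\lambda=q+O(\Omega)$. The probabilities of two and of one cut reggeon are thus
\begin{equation}
P_{\{i,k\}}=\frac{\Omega_i\Omega_k}{1+\delta_{ik}}\frac{q_{ik}}{q}+O(\Omega^3),
\qquad
P_{\{i\}}=\Omega_i\Bigl(1-\sum_k\frac{q_{ik}}{q}\Omega_k\Bigr)+O(\Omega^3).
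\end{equation}
Reggeons that are harder to combine with others are screened less. This effect is
absent from both Eq.~(\ref{old}) and the Poisson weights.

\paragraph{Comparison with Gribov--Regge energy sharing.}
The numbers below are evaluations of the displayed formulas; no fit or simulation
is involved. Parameter set No.~1 of Ref.~\cite{UG}, with the pomeron intercept
taken as 1.08, gives in GeV units
\begin{equation}
\Omega(b)=2\Bigl(0.455\,s^{0.08}+\frac{3.19}{\sqrt s}+\frac{2.31}{s}\Bigr)
e^{-b^2/2B},\qquad B=10+0.26\ln s .
\label{fit}
\end{equation}
As an illustration, take the shape (\ref{beta}) with $\beta=-1/2$ and $\alpha=3/2$
for all kinds, without thresholds or extra restrictions. Then $\bar m=1/6$, and
(\ref{sharp}) holds for $0<\Omega\le5.98$. We have $\Omega(0)=3.41$ at
$p_{lab}=5$ GeV/$c$, and $\Omega(0)=5.74$ when the fit is extrapolated to
$\sqrt s=100$ TeV. Since $\Omega(0)$ is convex in $\ln s$, the factorized scheme
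exists at every $b$ throughout this range.

For the same one-reggeon spectrum, the unregularized theory of
Refs.~\cite{PBGRT,W1} attaches the vertex $[(1-\sum x_j)(1-\sum y_j)]^{3/2}$ to
$r$ exchanges. Its probability of no inelastic interaction follows from
Dirichlet's integral:
\begin{equation}
W(\Omega)=\sum_{r\ge0}\frac{(-\Omega)^r}{r!}\,
\frac{4\,(64/9\pi)^{r-1}}{\Gamma^2(5/2+r/2)} .
\end{equation}
At $\Omega=3$ the series reads
\[
1-3+3.6890-2.5618+1.1572-0.3692+0.0878-0.0162+0.0024-\dots
\]
The remaining terms alternate and decrease, so $W(3)<-0.01$. According to
Eq.~(\ref{fit}), the value $\Omega=3$ is reached both at 5 GeV/$c$ and for
$\sqrt s\ge2$ TeV. In this example the sign problem is already present at about
half the opacity that momentum conservation permits.

\paragraph{Thresholds and valence restrictions.}
Suppose $\rho_i\le\hat\rho_i$ with regular $\hat\rho_i$. Apply Statement 1 to
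$\hat\rho$ and keep each reggeon with probability $\rho/\hat\rho$. This gives
\begin{equation}
X[\rho]\le\kappa\le X[\hat\rho].
\end{equation}
The bound covers a mass threshold, $\rho_i=\hat\rho_i\,\theta(xys-M^2)$. The limit
$n\le N$ of Ref.~\cite{UG} then holds automatically, because
$nM/\sqrt s\le\sum\sqrt{x_jy_j}\le1$.

Suppose instead that only the kinds in a set $I$ are restricted by the valence
content, and that the others are regular. Placing each restricted reggeon alone in
its event gives $\kappa\le\sum_{i\in I}\Omega_i+\sum_{i\notin I}X_i$. Statement 2
applies in both situations, but for $\kappa$ itself we have only bounds.

If, as in Ref.~\cite{UG}, (E) is replaced by the single condition $n\le N$, then
$D$ is constant and the solution is elementary:
\begin{equation}
P_n=w\,\frac{t^n/n!}{\sum_{k=1}^Nt^k/k!},\qquad
\frac{\sum_{k=1}^Nk\,t^k/k!}{\sum_{k=1}^Nt^k/k!}=\frac{\Omega}{w}.
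\label{trunc}
\end{equation}
The kinds are independent, with probabilities $\Omega_i/\Omega$. For $N\ge2$ the
ratio of sums increases from 1 to $N$ as $t$ runs from 0 to $\infty$. So $t$ exists
exactly when $\Omega<Nw$. No scheme exists for $\Omega>Nw$, since
$\sum nP_n\le Nw$. Unlike the two recipes of Ref.~\cite{UG}, Eq.~(\ref{trunc})
keeps the AGK theorem.

With the parameters (\ref{fit}) and $M=1$ GeV, Eq.~(\ref{trunc}) applies at all $b$
for $\sqrt s\ge4$ GeV. At $p_{lab}=5$ GeV/$c$ one has $N=3$, and the limiting
opacity is 2.82. There every positive prescription with $n\le3$ and the eikonal $w$
must violate the AGK theorem at $b\lesssim0.4$ fm. At $b=0$ the smallest possible
deficit is $1-3w/\Omega\simeq15\%$.

\paragraph{Beyond the limit.}
Return to regular densities and suppose $X>w$. Any positive distribution with (E),
(U) and inclusive density $\nu$ satisfies
\begin{equation}
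\int dz\,\frac{x+y}{2}\,(\rho-\nu)\ge X-w .
\end{equation}
Statement 1 shows that equality is attained by $\nu=(w/X)\rho$, so $X-w$ is the
least possible violation in this sense. More generally, the spectra
$\gamma_i\rho_i$ with $\gamma_i\ge0$ can be realized if and only if
$\sum\gamma_iX_i\le w\le\sum\gamma_i\Omega_i$. They can be realized in factorized
form when both inequalities are strict. One may thus keep the theorem exact for
rare processes and suppress only the abundant ones.

\paragraph{Scope.}
The elastic amplitude and the one-reggeon spectra are inputs. The factor $D$
depends on $s$ and $b$ and is fixed by consistency, not derived from a field
theory. Only the single-inclusive theorem is imposed, since an uncorrelated
two-reggeon spectrum would in general contradict (E). Nuclear targets, which
Ref.~\cite{W1} also addresses, and a comparison with data are not treated here.

\section*{Summary}
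\begin{itemize}
\item
For regular one-reggeon spectra, positivity, the eikonal inelastic cross section,
momentum conservation in each event and the AGK theorem are compatible if and only
if $\bar m\,\Omega\le1-e^{-\Omega}$. Beyond this limit the least possible violation
of the AGK theorem is determined.

\item
For such spectra, all admissible weights of exclusive reggeon channels are given by
Eq.~(\ref{range}). The closed expression (\ref{new}) extends that of Ref.~\cite{UG}
to unequal radii and unequal longitudinal structures.

\item
For arbitrary spectra, thresholds and valence restrictions, the factorized cross
sections (\ref{excl}) exist and are unique whenever $\kappa<w<\Omega$. They are
non-negative and reproduce the one-reggeon inclusive spectra at all momenta.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{PANDA} PANDA Collaboration, arXiv:0903.3905.
\bibitem{GRU} A. Galoyan, A. Ribon, V. Uzhinsky, arXiv:1610.08341.
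\bibitem{AGK} V.A. Abramovsky, V.N. Gribov, O.V. Kancheli, Yad. Fiz. {\bf 18}
(1973) 595.
\bibitem{LR} E.G.S. Luna, M.G. Ryskin, arXiv:2603.27778.
\bibitem{BKKMR} K.G. Boreskov, A.B. Kaidalov, V.A. Khoze, A.D. Martin,
M.G. Ryskin, hep-ph/0506211.
\bibitem{UG} V.V. Uzhinsky, A.S. Galoyan, hep-ph/0212369.
\bibitem{Braun} M. Braun, Yad. Fiz. {\bf 52} (1990) 257; V.A. Abramovskii,
G.G. Leptoukh, Sov. J. Nucl. Phys. {\bf 55} (1992) 903.
\bibitem{PBGRT} H.J. Drescher, M. Hladik, S. Ostapchenko, T. Pierog, K. Werner,
Phys. Rep. {\bf 350} (2001) 93; M. Hladik et al., hep-ph/0102194.
\bibitem{W1} K. Werner, Phys. Rev. C {\bf 109} (2024) 034918, arXiv:2310.09380.
\bibitem{W2} K. Werner, arXiv:2410.09955.
\bibitem{pack} N. Karmarkar, Proc. 23rd IEEE FOCS (1982) 107; R. Loulou, Oper. Res.
Lett. {\bf 3} (1984) 129. For a survey see E.G. Coffman, D.S. Johnson, P.W. Shor,
G.S. Lueker, in \emph{Probability and Algorithms} (National Academy Press, 1992),
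Ch.~7.
\bibitem{WW} B. Wang, R. Wang, J. Multivariate Anal. {\bf 102} (2011) 1344.
\bibitem{KLM} R.M. Karp, M. Luby, A. Marchetti-Spaccamela, Proc. 16th ACM STOC
(1984) 289.
\bibitem{RT} W.T. Rhee, M. Talagrand, Math. Oper. Res. {\bf 16} (1991) 490.
\bibitem{CCL} J.T. Chayes, L. Chayes, E.H. Lieb, Commun. Math. Phys. {\bf 93}
(1984) 57; J.T. Chayes, L. Chayes, J. Stat. Phys. {\bf 36} (1984) 471.
\bibitem{Cs} I. Csisz\'ar, Ann. Probab. {\bf 3} (1975) 146.
\bibitem{DLN} S. Di Marino, M. Lewin, L. Nenna, arXiv:2201.06859.
\end{thebibliography}

\end{document}
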